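\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\parskip=\medskipamount
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\DeclareMathOperator{\mes}{mes}
\def\ve{\varepsilon}

\begin{document}

\title[Bourgain's quantitative Oppenheim theorem]
{A Short Proof of Bourgain's Quantitative Oppenheim Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bourgain's theorem on the values of
$x_1^2+\alpha x_2^2-\beta x_3^2$ for fixed $\alpha$ and almost all $\beta$.
It needs no large values estimate and no bound for the Epstein zeta function,
and it raises the unconditional exponent from $\frac25$ to $\frac23$.
\end{abstract}
\maketitle

\section{Introduction}

By Margulis' solution \cite{M} of the Oppenheim conjecture, a nondegenerate
indefinite ternary quadratic form $Q$ takes a dense set of values on
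$\mathbb Z^3$, unless it is proportional to a rational form.
The quantitative problem is to decide for which $A$, $\delta$ and $N$ one has
\begin{equation}\label{dense}
\max_{|\xi|\le A}\ \min_{x\in\mathbb Z^3,\ 0<|x|<N}|Q(x)-\xi|<\delta .
\end{equation}
For individual forms satisfying a Diophantine condition, logarithmic rates were
obtained in \cite{L-M} and small power rates in \cite{L-M-W-Y}.
Bourgain \cite{B} studied the one-parameter families
\[
Q(x)=x_1^2+\alpha x_2^2-\beta x_3^2\qquad
(\alpha>0\text{ fixed},\ \beta\in[\tfrac12,1]).
\]
We prove his theorem in the following stronger form.

\begin{theorem}
Fix $\alpha>0$. For almost every $\beta\in[\frac12,1]$, the statements below
hold for all $\ve>0$, all $N\ge N_0(\alpha,\beta,\ve)$ and all $A,\delta$ with
$0<\delta\le\min(1,A)$.
\begin{itemize}
\item[(i)] Under the Lindel\"of hypothesis for $\zeta$, \eqref{dense} is valid
whenever
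\begin{equation}\label{cond1}
A\delta^{-2}\le N^{1-\ve}.
\end{equation}
In particular, taking $A=\delta$,
\begin{equation}\label{opt}
\min_{x\in\mathbb Z^3,\ 0<|x|<N}|Q(x)|\ll N^{-1+\ve}.
\end{equation}
\item[(ii)] Without any hypothesis, \eqref{dense} is valid whenever
\begin{equation}\label{cond2}
A^{5/2}\delta^{-4}\le N^{1-\ve}.
\end{equation}
In particular, taking $A=\delta$,
\begin{equation}\label{twothirds}
\min_{x\in\mathbb Z^3,\ 0<|x|<N}|Q(x)|\ll N^{-\frac23+\ve}.
\end{equation}
\end{itemize}
\end{theorem}

Part (i) is as in \cite{B}. In part (ii), Bourgain requires
$A^3\delta^{-11/2}\ll N^{1-\ve}$, which is more restrictive than \eqref{cond2},
and has the exponent $\frac25$ in \eqref{twothirds}.
We know of no earlier improvement of these bounds.
Schindler \cite{S} extended his method to higher degree.
Averages over larger families of forms are treated in \cite[\S5]{B},
\cite{G-K} and \cite{S-W-Z}.

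The proof in \cite{B} is a second moment argument involving two Dirichlet
polynomials, one in $(x_1,x_2)$ and one in $x_3$. Without the Lindel\"of
hypothesis, the set where both are large has to be controlled. This is done
there with the large values estimates of Hal\'asz--Montgomery, Huxley and Jutila
and a two-dimensional van der Corput estimate for the Epstein zeta function.
We keep the second moment and avoid these tools by using only the vectors
\[
x=(dy_1,\ dy_2,\ d'n),
\]
where $d$ and $d'$ are products of small primes and $n$ is small.
The required mean value bound then comes from the spacing of reduced fractions.
Apart from the divisor bound and Chebyshev's estimate for primes, the one
arithmetic result we quote for the Theorem is the classical bound \eqref{vdc}
for $\zeta$ near the line $\Re s=1$.

Several ingredients have earlier sources. Our proof of (i) is a rearrangement of
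Bourgain's. The device of splitting off a short variable, which gains a small
power through a bound for $\zeta$ near $\Re s=1$, is due to Blomer, Bourgain,
Radziwi\l\l\ and Rudnick \cite{B-B-R-R}. High powers of a short sum over primes
are used by Matom\"aki and Radziwi\l\l\ \cite{M-R}. Lemma~\ref{primes} is a close
relative, for real frequencies, of Heath-Brown's sparse mean value theorem
\cite[Theorem 4]{HB}, which also treats polynomials built from primes; we
prove it in full but claim no novelty for the principle.
The passage from small values to density through $Q(rx)=r^2Q(x)$ is classical.

The Theorem will be derived from the next statement. Implied constants may
depend on $\alpha$, on $\ve$ and on the fixed integers $m$, $k$, $K$.

\begin{proposition}
Fix $\alpha>0$.
\begin{itemize}
\item[(i)] Assume the Lindel\"of hypothesis. Let $R\ge2$, $R^{-1}\le\eta\le1$
and $|\xi|\le\frac12R^2$. For all $\beta\in[\frac12,1]$ outside a set of measure
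$O(R^{-1+\ve}\eta^{-1})$, there is $x\in\mathbb Z^3$ with
\[
0<|x|\ll R,\qquad |Q(x)-\xi|\ll\eta .
\]
\item[(ii)] For each integer $m\ge1$ there is $c>0$ with the following
property. Let $P\ge2$. For all $\beta\in[\frac12,1]$ outside a set of measure
$O(P^{-c})$, there are $x^+,x^-\in\mathbb Z^3$ with
\[
|x^\pm|\ll P^{3m+2},\qquad \pm Q(x^\pm)\asymp P^{-2m}.
\]
\end{itemize}
\end{proposition}

\begin{proof}[Deduction of the Theorem]
It suffices to treat one $\ve\in(0,1)$ at a time, since we may then let $\ve$
run through a sequence tending to $0$.

(i) Let $R\ge2$ and $1/\eta$ be powers of $2$ with $R^{-1+\ve/2}\le\eta\le1$, and
let $\xi$ run over the $O(\eta R^{1-\ve/2})$ integer multiples of $\eta$ with
$|\xi|\le\eta^2R^{1-\ve/2}$. Apply part (i) of the Proposition with $\ve/4$ in
place of $\ve$. For given $R$ the exceptional sets have total measure
$O(R^{-\ve/4}\log R)$. By Borel--Cantelli, almost every $\beta$ avoids all of
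them once $R$ is large.

Given $N,A,\delta$ satisfying \eqref{cond1}, choose $R\asymp N$ and
$\eta\asymp\delta$ with $R/N$ and $\eta/\delta$ sufficiently small. For large $N$
we have $\eta\le A\le\eta^2R^{1-\ve/2}$. Hence $\eta$ is in the permitted range,
and every point of $[-A,A]$ is within $\eta$ of one of our $\xi$.
This gives \eqref{dense}.

(ii) Fix $m\ge1/\ve$ and apply Borel--Cantelli along $P=2^j$. For almost every
$\beta$ we obtain, for each $0<\eta\le1$, vectors $x^\pm$ with
\[
|x^\pm|\ll\eta^{-\frac32-\frac1m},\qquad \eta\ll\pm Q(x^\pm)\le\eta ,
\]
where the constants now depend on $\beta$ too. Take $\eta=\delta^2/(16A)$.
Given $|\xi|\le A$, choose the sign so that $\pm\xi\ge0$, and put
$v=|Q(x^\pm)|$ and $r=\lfloor\sqrt{|\xi|/v}\rfloor+1$. Then
\[
|Q(rx^\pm)-\xi|=r^2v-|\xi|\le2\sqrt{A\eta}+\eta\le\tfrac9{16}\delta .
\]
Also $r\ll A/\delta$ and $A\delta^{-2}\le A^{5/2}\delta^{-4}$, so \eqref{cond2}
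gives
\[
0<|rx^\pm|\ll\frac A\delta\Big(\frac A{\delta^2}\Big)^{\frac32+\frac1m}
\le\big(A^{5/2}\delta^{-4}\big)^{1+\frac1m}\le N^{1-\ve^2}.
\]
Thus $|rx^\pm|<N$ when $N$ is large.
\end{proof}

\section{Proof of the Proposition, part (i)}

Let $T\ge1$. By a \emph{family} $\Lambda$ we mean a nonempty finite list of real
numbers, repetitions allowed, and $|\Lambda|$ is its length. Put
$F(t)=\sum_{\lambda\in\Lambda}e^{it\lambda}$ and
\begin{equation}\label{energy}
E(\Lambda)=\sum_{\lambda,\lambda'\in\Lambda}e^{-T|\lambda-\lambda'|}
=\frac1\pi\int_{\mathbb R}|F(t)|^2\,\frac{T\,dt}{T^2+t^2}.
\end{equation}
This is a smoothed count of the pairs at distance $O(1/T)$.
The two lemmas of this section serve for both parts of the Proposition.

Write $q(y)=y_1^2+\alpha y_2^2$. For $R\ge2$ and $|\xi|\le\frac12R^2$, let
$\Lambda(R,\xi)$ be the family of numbers
\[
\tfrac12\log\big(q(y)-\xi\big),\qquad y\in\mathbb Z^2\cap[R,2R]^2 .
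\]
It has $\asymp R^2$ members, each equal to $\log R+O(1)$.

\begin{lemma}\label{binary}
If $T\ge R^2$, then $E(\Lambda(R,\xi))\ll R^{2+\ve}$.
\end{lemma}

\begin{proof}
Since $q(y)-\xi\asymp R^2$, the term of \eqref{energy} indexed by $y,y'$ is at
most $e^{-c|u+\alpha v|}$, where $u=y_1^2-y_1'^2$, $v=y_2^2-y_2'^2$ and
$c=c(\alpha)>0$. By the divisor bound, each $u\ne0$ comes from $O(R^\ve)$ pairs
$(y_1,y_1')$. The terms with $u\ne0$ and those with $u=0$ therefore contribute,
respectively,
\[
\ll R^\ve\sum_{y_2,y_2'}\ \sum_{u\in\mathbb Z}e^{-c|u+\alpha v|}\ll R^{2+\ve}
\quad\text{and}\quad
\ll R\sum_{y_2}\sum_{v\in\mathbb Z}e^{-c\alpha|v|}\ll R^2 .\qedhere
\]
\end{proof}

Next, let $\Omega(\Lambda)$ be the set of $z\in[-1,1]$ for which the inequality
\[
|\lambda-\log n-z|\le 1/T
\]
has no solution with $\lambda\in\Lambda$ and $n$ a positive integer.

\begin{lemma}\label{cover}
Fix $C,\mu>0$ and $0<\kappa<1$, and suppose that
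$\zeta(1-\kappa+it)\ll(1+|t|)^\mu$ for all real $t$. If $S\ge1$ and
$|\lambda-\log S|\le C$ for all $\lambda\in\Lambda$, then
\[
\mes\Omega(\Lambda)\ll_{C,\kappa,\mu}
S^{-2\kappa}T^{2\mu}\cdot\frac{T\,E(\Lambda)}{|\Lambda|^2}.
\]
\end{lemma}

\begin{proof}
Fix a smooth compactly supported $w$ equal to $1$ on $[-C-2,C+2]$, and a smooth
$\phi$ supported in $[-1,1]$ with $\int\phi=1$. Writing $\delta_y$ for the unit
mass at $y$, define a signed measure and a function by
\begin{gather*}
\nu=\sum_{n\ge1}\frac{w(\log(n/S))}{n}\,\delta_{\log n}-w(y-\log S)\,dy,\\
G(z)=\sum_{\lambda\in\Lambda}\int T\phi\big(T(\lambda-y-z)\big)\,d\nu(y).
\end{gather*}
If $z\in\Omega(\Lambda)$, the atoms of $\nu$ contribute nothing to $G(z)$, while
$w(y-\log S)=1$ on the support of each integrand. Hence $G(z)=-|\Lambda|$, and
\begin{equation}\label{cheb}
|\Lambda|^2\mes\Omega(\Lambda)\le\int|G(z)|^2dz
=\frac1{2\pi}\int\big|F(t)\,\widehat\nu(t)\,\widehat\phi(t/T)\big|^2dt
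\end{equation}
by Plancherel, where $\widehat\nu(t)=\int e^{-ity}d\nu(y)$ and likewise for
$\phi$.

The entire function $W(s)=\int w(y)e^{sy}dy$ decays rapidly in vertical strips.
By Mellin inversion,
\[
\widehat\nu(t)=\frac1{2\pi i}\int_{\Re s=1}W(s)S^s\zeta(1+it+s)\,ds
-W(-it)S^{-it}.
\]
Move the contour to $\Re s=-\kappa$. The residue at $s=-it$ cancels the last
term, and we are left with $\widehat\nu(t)\ll S^{-\kappa}(1+|t|)^\mu$.
As $\widehat\phi$ decays rapidly, it follows that
\[
\big|\widehat\nu(t)\,\widehat\phi(t/T)\big|^2
\ll S^{-2\kappa}T^{2\mu}\,\frac{T^2}{T^2+t^2}.
\]
Insert this in \eqref{cheb} and use \eqref{energy}.
\end{proof}

To prove part (i), take $\Lambda=\Lambda(R,\xi)$, $S=R$ and
$T=R^2/\eta\le R^3$. The Lindel\"of hypothesis allows $\kappa=\frac12$ and
$\mu=\ve/7$. The two lemmas, the first with $\ve/7$ in place of $\ve$, give
\[
\mes\Omega(\Lambda)\ll R^{-1}\,T^{1+2\ve/7}\,R^{2+\ve/7}\,R^{-4}
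\le R^{-1+\ve}\eta^{-1}.
\]
The same bound holds for the measure of the set of $\beta\in[\frac12,1]$ with
$\frac12\log\beta\in\Omega(\Lambda)$. For any other $\beta$ there are $y$ and $n$
with
\[
\Big|\log\frac{q(y)-\xi}{\beta n^2}\Big|\le\frac2T .
\]
Then $x=(y_1,y_2,n)$ satisfies $0<|x|\ll R$ and
$|Q(x)-\xi|\ll R^2/T=\eta$. \qed

\section{Estimates for short factors}

Let $P\ge2$, and let $\mathcal P$ be the set of primes in $(P/2,P]$.
By Chebyshev's estimate, $P/\log P\ll|\mathcal P|\le P$. Given a family $\Lambda$
and a fixed choice of $k$ signs, let $\Lambda_k$ be the family
\[
\lambda\pm\log p_1\pm\dots\pm\log p_k\qquad
(\lambda\in\Lambda,\ p_1,\dots,p_k\in\mathcal P).
\]

\begin{lemma}\label{primes}
For fixed $k\ge1$,
\begin{equation}\label{mean}
E(\Lambda_k)\ll|\Lambda|^2\Big(1+\frac{P^{2k}}T\Big)+P^kE(\Lambda).
\end{equation}
\end{lemma}

\begin{proof}
Put $h(t)=\sum_{p\in\mathcal P}p^{it}$ and
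\[
E_j=\frac1\pi\int_{\mathbb R}|F(t)|^2|h(t)|^{2j}\,\frac{T\,dt}{T^2+t^2}.
\]
By \eqref{energy}, $E_0=E(\Lambda)$ and $E_k=E(\Lambda_k)$, whatever the signs.
Expanding,
\[
E_k=\sum_{\lambda,\lambda'\in\Lambda}\ \sum_{p_i,p_i'\in\mathcal P}
e^{-T|\lambda-\lambda'+\log(a/b)|},\qquad
a=p_1\cdots p_k,\quad b=p_1'\cdots p_k' .
\]
Let $E_k^*$ be the part of this sum with $\gcd(a,b)=1$. In every other term
$p_i=p_j'$ for some $i,j$. Cancelling this prime, we get
\[
E_k\le E_k^*+k^2P\,E_{k-1}.
\]
Let $H=2k^2P$. Distinguishing the cases $|h|^2\ge H$ and $|h|^2<H$, we see that
$H|h|^{2k-2}\le|h|^{2k}+H^k$. Hence
$k^2PE_{k-1}\le\frac12E_k+\frac12H^kE_0$, and so
\begin{equation}\label{coprime}
E_k\le2E_k^*+H^kE_0 .
\end{equation}
Each reduced fraction $a/b$ arises from at most $k!^2$ choices of the primes.
Since $a,b\le P^k$, the logarithms of two distinct such fractions differ by at
least $P^{-2k}$. For fixed $\lambda,\lambda'$, the inner sum in $E_k^*$ is thus
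$O(1+P^{2k}/T)$, by comparison with a geometric series.
This proves \eqref{mean}.
\end{proof}

We also use van der Corput's bound \cite[Theorem 5.14]{T}: for each fixed integer
$l\ge3$,
\begin{equation}\label{vdc}
\zeta(1-\kappa+it)\ll|t|^{\kappa/l}\log|t|\qquad
\Big(\kappa=\frac l{2^l-2},\ \ |t|\ge2\Big).
\end{equation}

\begin{lemma}\label{short}
For each integer $K\ge1$ there is $\kappa>0$ such that, if $T\le P^K$ and all
members of a family $\Lambda$ are $\log P+O(1)$, then
\[
\mes\Omega(\Lambda)\ll P^{-\kappa}\,\frac{T\,E(\Lambda)}{|\Lambda|^2}.
\]
\end{lemma}

\begin{proof}
By \eqref{vdc} with $l=2K+1$, Lemma~\ref{cover} applies with $S=P$ and
$\mu=\kappa/(2K)$. Then $S^{-2\kappa}T^{2\mu}\le P^{-\kappa}$.
\end{proof}

\section{Proof of the Proposition, part (ii)}

Set
\[
k=4m+2,\qquad R=P^{2m+1},\qquad T=R^4=P^{2k}.
\]
Take $\Lambda=\Lambda(R,0)$, and form $\Lambda_k$ with $m+1$ plus signs and
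$3m+1$ minus signs. The members of $\Lambda_k$ are
\[
\tfrac12\log q(y)+\log d-\log d'=\log P+O(1),
\]
where $d$ is a product of $m+1$ primes of $\mathcal P$ and $d'$ is a product of
$3m+1$. Since $R^2P^k=T$, we have $|\Lambda_k|\gg TP^{-\ve}$.
Lemmas~\ref{binary} and~\ref{primes} give
\[
E(\Lambda_k)\ll R^4+R^2P^{k+\ve}\ll TP^\ve .
\]
By Lemma~\ref{short} with $K=2k$, and with $\ve=\kappa/6$,
\[
\mes\Omega(\Lambda_k)\ll P^{-\kappa+3\ve}=P^{-\kappa/2}.
\]
So for all $\beta\in[\frac12,1]$ outside a set of measure $O(P^{-\kappa/2})$,
neither of the points $\frac12\log\beta\pm2/T$ of $[-1,1]$ lies in
$\Omega(\Lambda_k)$. For each sign we obtain $y,d,d',n$ such that
$x=(dy_1,dy_2,d'n)$ satisfies
\[
\frac2T\le\pm\log\frac{x_1^2+\alpha x_2^2}{\beta x_3^2}\le\frac6T .
\]
Here $x_1^2+\alpha x_2^2=d^2q(y)\asymp P^{6m+4}$. Therefore $|x|\ll P^{3m+2}$ and
\[
\pm Q(x)\asymp P^{6m+4}/T=P^{-2m}.
\]
This completes the proof of the Proposition, and with it that of the
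Theorem. \qed

\section{Further comment: rational $\alpha$}

The exponent $\frac23$ is dictated by the term $|\Lambda|^2$ in \eqref{mean},
which allows every pair $\lambda,\lambda'$ to be matched with a reduced fraction.
For rational $\alpha$ one can estimate $E_k^*$ directly, and \eqref{opt} then
holds for almost all $\beta$ without the Lindel\"of hypothesis.

Indeed, let $g$ be the denominator of $\alpha$ and fix $k\ge1$. Take $R=P^{k+1}$,
$T=R^2P^k$ and $\Lambda=\Lambda(R,0)$, and form $\Lambda_k$ with minus signs
only. The numbers $u=gq(y)\asymp R^2$ are integers, each represented $O(P^\ve)$
times by the positive definite integral form $gq$. A term of $E_k^*$ is at most
\[
\exp\big(-cP^{-k}|ua^2-u'b^2|\big)
\]
for some constant $c>0$. For coprime $a,b\asymp P^k$, the value of $ua^2-u'b^2$
determines $u$ modulo $b^2$, so it comes from $O(R^2P^{-2k})$ pairs $(u,u')$.
Summing over this value and over $a,b$, we find
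\[
E_k^*\ll P^{2\ve}\cdot R^2P^{-2k}\cdot P^k\cdot P^{2k}=TP^{2\ve}.
\]
By \eqref{coprime} and Lemma~\ref{binary} the same bound holds for
$E(\Lambda_k)$, while $|\Lambda_k|\gg TP^{-\ve}$. Apply Lemma~\ref{short} with
$K=3k+2$. For $\beta$ outside a set of measure $O(P^{-\kappa/2})$, it provides
$x=(y_1,y_2,p_1\cdots p_kn)$ with $0<|x|\ll P^{k+1}$ and
$|Q(x)|\ll R^2/T=P^{-k}$. Borel--Cantelli along $P=2^j$ gives \eqref{opt}, as $k$
is arbitrary.

\end{document}
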